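\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{c}}
\newcommand{\hi}{\overline{c}}

\title{Stochastic Packing with Few Queries:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Maehara and Yamaguchi that bounds, in terms of witness covers, the number of rounds of queries needed to approximate a stochastic packing program.
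We give one short proof for both their adaptive and their non-adaptive strategy, made of a one-round estimate and a scalar recursion.
Our bound has the same hypotheses and the same leading term as theirs, but it is larger by a lower-order term.
Some change is unavoidable: the original proof has a gap, and we give an instance on which the adaptive theorem, with its exact constant, is false.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}
Let $A\in\Z_+^{n\times m}$ and $b\in\Z_+^n$, and put
\begin{align}
P=\{\,x\in\R_+^m : Ax\le b\,\},\qquad f(v)=\max_{x\in P}v^\top x\quad(v\in\R_+^m).
\end{align}
In the model of Maehara and Yamaguchi~\cite{MY}, the objective vector $c$ is random and hidden.
\begin{itemize}
\item Its entries are independent, and $c_j$ is an integer between two known bounds $c_j^-,c_j^+\in\Z_+$.
\item There is a known $p\in(0,1]$ with $\Pr(c_j=c_j^+)\ge p$ for all $j$.
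\item A query to the item $j$ discloses $c_j$.
\end{itemize}
Let $\lo$ be obtained from $c$ by replacing each undisclosed entry with $c_j^-$.
We want the \emph{pessimistic value} $f(\lo)$ to approach the \emph{omniscient value} $\tilde\mu=f(c)$ after few rounds of queries.
As in~\cite{MY}, an integral solution is then found by problem-specific rounding, which plays no role here.
We write $\Delta_c=\max_j(c_j^+-c_j^-)$, and all logarithms are natural.

\subsection{Our Contributions and Technique}

\subsubsection*{Contributions}
Suppose that each level $\mu\ge1$ has an $(\epsilon,\epsilon')$-witness cover (Definition~\ref{def:cover}) with at most $M^\mu$ elements.
The main theorem of~\cite{MY} (Theorem~2.1 there) asserts that any number of adaptive rounds not smaller than
\begin{align}\label{eq:T0}
T_0=\frac{\Delta_c}{\epsilon'p}\,L,\qquad L=\log\frac M\delta,
\end{align}
gives $f(\lo)\ge(1-\epsilon)\tilde\mu$ with probability at least $1-\delta$.
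Theorem~2.2 there asserts the ratio $(1-\epsilon)/2$ for a non-adaptive strategy.

\emph{We do not prove these statements with $T_0$ itself, and the first one cannot be proved, because it is false} (Theorem~\ref{thm:false}).
We prove both under unchanged hypotheses with the numbers of rounds in Table~\ref{tbl}.
Our bound is $(1+o(1))T_0$ as $M/\delta\to\infty$, and at most $6T_0$ whenever $M/\delta\ge2$.
It can therefore replace~\eqref{eq:T0} in the applications of~\cite{MY}, which use only the order of magnitude.
We leave open whether the term $\log L$ is needed, and whether the non-adaptive statement holds with $T_0$.

\begin{table}[ht]
\centering
\caption{Approximation ratios, and numbers of rounds in units of $\Delta_c/(\epsilon'p)$.}\label{tbl}
\begin{tabular}{l|c|c|c}\hline
 & Rounds & Adaptive & Non-adaptive\\\hline
Stated in \cite{MY} & $L$ & $1-\epsilon$ (false) & $(1-\epsilon)/2$\\
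Here, $\eta=1/2$ & $2L+2\log4$ & $1-\epsilon$ & $(1-\epsilon)/(2-\epsilon)$\\
Here, $\eta=1/L$ ($L\ge2$) & $L+\log L+O(1)$ & $1-\epsilon$ & $(1-\epsilon)/(2-\epsilon)$\\\hline
\end{tabular}
\end{table}

\subsubsection*{Technique}
The proof in~\cite{MY} estimates the probability that a witness of a given level $\mu$ survives a round, and then sets $\mu=\tilde\mu$.
This is the gap.
The value $\tilde\mu$ depends on undisclosed entries, and once it is fixed, an entry need not equal $c_j^+$ with probability at least $p$.

Our argument never conditions on $\tilde\mu$.
We compare $f(\lo)$ with the \emph{optimistic value}, which the strategy itself computes.
This comparison is identical for the two strategies, so the separate proof and the case analysis for the non-adaptive one disappear.
We also do not select a level.
A single potential adds up the surviving witnesses of all levels, and it falls quickly because witnesses far below the optimistic value die quickly.
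If an extra $\log(1/\epsilon')$ is acceptable, a geometric series can replace even the potential (Remark~\ref{rem:grid}).

\subsection{Related Work}
The query model goes back to the work of Blum et al.~\cite{Blum} on matchings.
Assadi, Khanna, and Li~\cite{AKL} analyzed the two strategies for unweighted matchings through the Tutte--Berge formula, and~\cite{MY} extended that approach to packing programs.
Later papers obtain bounds for particular constraint families by other means: augmenting paths~\cite{BR}, exchange maps~\cite{MYsub}, contention resolution~\cite{DKP}, and covariance bounds~\cite{Beh}.
We know of no other proof of the general theorem, and of no earlier report of the gap.

Several of our ingredients are borrowed.
Claim~\ref{cl:round} is a primal version of Claim~2.1 of~\cite{MY}, and we prove it in full.
The inequality $c\le\lo+\hi$ is implicit in the non-adaptive analyses of~\cite{AKL,MY}.
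Counting surviving candidates is the idea of the halving algorithm~\cite{Lit}, and passing to reciprocals in the recursion is a classical device for critical branching processes~\cite{AN}.
The potential over all levels and the counterexample are, to our knowledge, new.

\subsection{Organization}
Section~\ref{sec:general} states and proves the main theorems.
Section~\ref{sec:false} contains the counterexample, on which the proofs do not depend.

\section{General Framework}\label{sec:general}
We keep the standing assumption of~\cite{MY}.

\begin{assumption}\label{asmp}
We have $b\ge1$ and $P\subseteq[0,1]^m$, and $P$ contains every unit vector.
\end{assumption}

The function $f$ is monotone and subadditive, and $f(v)\ge\max_jv_j$.
In particular, $f(v)\ge1$ for every nonzero $v\in\Z_+^m$.
To exclude trivial cases, let $\Delta_c\ge1$ and $0<\epsilon'\le\epsilon<1$.

\subsection{Two Strategies}
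Both strategies grow a set $Q$ of items by Algorithm~\ref{alg}.
The set $Q$ defines the \emph{pessimistic vector} $\lo$ and the \emph{optimistic vector} $\hi$ by
\begin{align}
(\lo_j,\hi_j)=\begin{cases}
(c_j^-,c_j^+)& j\notin Q,\\
(c_j,c_j)& j\in Q\text{, adaptive strategy},\\
(c_j,c_j^-)& j\in Q\text{, non-adaptive strategy}.
\end{cases}
\end{align}
The adaptive strategy queries an item when it enters $Q$.
The non-adaptive strategy needs no answers to compute $\hi$, so it queries all of $Q$ at the end.

\begin{algorithm}[ht]
\caption{The two strategies of~\cite{MY}.}\label{alg}
\begin{algorithmic}[1]
\State $Q\gets\emptyset$.
\For{each of $T$ rounds}
\State Take any $x\in P$ with $\hi^\top x=f(\hi)$.
\State Put each $j$ into $Q$ independently with probability $x_j$.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\lo^t$ and $\hi^t$ denote the vectors after $t$ rounds.
In both strategies, $\lo^t$ is nondecreasing and $\hi^t$ is nonincreasing in $t$.

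\subsection{Performance Analysis}

\begin{definition}[\cite{MY}]\label{def:cover}
A finite set $Y\subseteq\R_+^n$ is an \emph{$(\epsilon,\epsilon')$-witness cover for $\mu$} if the following hold.
Each $y\in Y$ has $b^\top y\le(1-\epsilon')\mu$.
Whenever $v\in\Z_+^m$ satisfies $v\le A^\top y$ for some $y\in\R_+^n$ with $b^\top y\le(1-\epsilon)\mu$, it satisfies $v\le A^\top y$ for some $y\in Y$.
\end{definition}

We work with an equivalent primal form.
Call $W\subseteq\Z_+^m$ a \emph{cover for $\mu$} if
\begin{enumerate}
\item[(W1)] $f(w)\le(1-\epsilon')\mu$ for all $w\in W$, and
\item[(W2)] each $v\in\Z_+^m$ with $f(v)\le(1-\epsilon)\mu$ satisfies $v\le w$ for some $w\in W$.
\end{enumerate}
By LP duality, the map $y\mapsto\lfloor A^\top y\rfloor$ turns a witness cover into a cover.
Conversely, choosing an optimal dual solution for each $w$ turns a cover into a witness cover.
Neither operation increases the size.

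\begin{theorem}\label{thm:adaptive}
Suppose that each $\mu\ge1$ has an $(\epsilon,\epsilon')$-witness cover with at most $M^\mu$ elements.
Let $\delta,\eta\in(0,1)$ and
\begin{align}\label{eq:T}
T\ge\frac{\Delta_c}{(1-\eta)\,\epsilon'p}\,\log\frac{2M}{\eta\delta}.
\end{align}
Then the adaptive strategy achieves $f(\lo^T)\ge(1-\epsilon)\tilde\mu$ with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:nonadaptive}
In the setting of Theorem~\ref{thm:adaptive}, the non-adaptive strategy achieves $f(\lo^T)\ge\frac{1-\epsilon}{2-\epsilon}\,\tilde\mu$ with probability at least $1-\delta$.
\end{theorem}

\subsection{Proofs of Main Theorems}
We have $c\le\hi^T$ in the adaptive strategy, and $c\le\lo^T+\hi^T$ in the non-adaptive one.
Hence $\tilde\mu\le f(\hi^T)$ and $\tilde\mu\le f(\lo^T)+f(\hi^T)$, respectively.
Both theorems therefore follow once we show that the event
\[
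\mathcal B=\{\,f(\lo^T)<(1-\epsilon)f(\hi^T)\,\}
\]
has probability at most $\delta$.

Put $\theta=p/\Delta_c$.
Let $\Pr_t$ and $\E_t$ be conditional on the first $t$ rounds, including the values $c_j$ of the items in $Q$.
Under this conditioning, the other entries of $c$ keep their original product distribution.

\begin{Claim}\label{cl:round}
If $w\ge\lo^t$, then $\Pr_t(w\ge\lo^{t+1})\le\exp\bigl(-\theta\,(f(\hi^t)-f(w))\bigr)$.
\end{Claim}
\begin{proof}
Let $x$ be the point chosen in round $t+1$, and let $V=\{\,j: w_j<\hi^t_j\,\}$.
Since $\hi^t_j\le\lo^t_j+\Delta_c\le w_j+\Delta_c$ for all $j$,
\[
f(\hi^t)=(\hi^t)^\top x\le f(w)+\Delta_c\sum_{j\in V}x_j.
\]
Items of $Q$ have $\hi^t_j\le\lo^t_j\le w_j$, so $V$ is disjoint from $Q$.
Thus each $j\in V$, independently and with probability at least $px_j$, enters $Q$ and has $c_j=c_j^+>w_j$.
The probability that this happens for no $j\in V$ is at most $\exp(-p\sum_{j\in V}x_j)$.
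\end{proof}

Let $W_\mu$ be a smallest cover for $\mu$.\footnote{Only finitely many $v\in\Z_+^m$ have $f(v)$ below a given bound, so (W1) and (W2) change at only finitely many $\mu$ in a bounded range. We take $W_\mu$ piecewise constant in $\mu$, which makes the integrals below well defined.}
For $s\ge0$ and $\mu=e^s$, define
\[
g_t(s)=\frac1M\,\bigl|\{\,w\in W_\mu : w\ge\lo^t\,\}\bigr|^{1/\mu}\in[0,1].
\]
Put $\gamma=\eta\epsilon'$ and $\kappa=\theta(\epsilon'-\gamma)$.
Our potential is
\[
\Phi_t=\theta\int_0^{H_t}g_t(s)\,ds,\qquad H_t=\gamma+\log f(\hi^t),
\]
with $H_t=0$ if $\hi^t=0$.
On $\mathcal B$ we have $f(\hi^T)\ge1$, and (W2) gives $g_T\ge1/M$ throughout $[H_T-\gamma,H_T]$.
Hence
\begin{align}\label{eq:markov}
\Pr(\mathcal B)\le\frac{M}{\theta\gamma}\,\E\Phi_T.
\end{align}

Now consider one round with $\hi^t\ne0$.
For $w\in W_\mu$, (W1) and $u-1\ge\log u$ give
\[
\frac{f(\hi^t)-f(w)}{\mu}\ge\epsilon'+\log\frac{f(\hi^t)}{\mu}=(\epsilon'-\gamma)+(H_t-s).
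\]
Sum Claim~\ref{cl:round} over the $w\in W_\mu$ with $w\ge\lo^t$, and apply Jensen's inequality to the concave map $u\mapsto u^{1/\mu}$.
This yields
\[
\E_t\,g_{t+1}(s)\le e^{-\kappa}\,e^{-\theta(H_t-s)}\,g_t(s).
\]
Let $G(s)=\theta\int_s^{H_t}g_t$.
Since $g_t\le1$, we have $e^{-\theta(H_t-s)}\le e^{-G(s)}\le(1+G(s)/2)^{-2}$ for $0\le s\le H_t$.
Together with $H_{t+1}\le H_t$, this gives
\begin{align}\label{eq:drift}
\E_t\,\Phi_{t+1}\le e^{-\kappa}\int_0^{H_t}\frac{-G'(s)\,ds}{(1+G(s)/2)^2}=e^{-\kappa}\,\frac{\Phi_t}{1+\Phi_t/2}.
\end{align}
The same bound holds trivially if $\hi^t=0$.

The right-hand side of~\eqref{eq:drift} is concave in $\Phi_t$, so the numbers $z_t=\E\Phi_t$ obey the same recursion.
If $z_T=0$, we are done by~\eqref{eq:markov}.
Otherwise all $z_t$ are positive and $1/z_{t+1}\ge e^\kappa(1/z_t+1/2)$.
Therefore,
\[
\frac1{z_T}\ge\frac12\sum_{t=1}^Te^{\kappa t}\ge\frac{e^{\kappa T}-1}{2\kappa},
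\qquad\text{and so}\qquad
\Pr(\mathcal B)\le\frac{2(1-\eta)M}{\eta\,(e^{\kappa T}-1)}.
\]
Covers are nonempty, so $M\ge1$.
Thus~\eqref{eq:T} gives $e^{\kappa T}-1\ge\frac{2M}{\eta\delta}-\frac{2M}{\delta}=\frac{2(1-\eta)M}{\eta\delta}$, and $\Pr(\mathcal B)\le\delta$.
This proves both theorems.\qed

\begin{remark}\label{rem:grid}
For fixed $\mu\ge1$ and fixed $\nu$, applying Claim~\ref{cl:round} $T$ times to each $w\in W_\mu$ shows that
\begin{align}\label{eq:fixed}
\Pr\bigl(f(\lo^T)\le(1-\epsilon)\mu\text{ and }f(\hi^T)\ge\nu\bigr)\le M^\mu e^{-\theta T(\nu-(1-\epsilon')\mu)}.
\end{align}
For $\nu=\mu$ and $T\ge T_0$, the bound is at most $\delta^\mu$; this is what the argument of~\cite{MY} does establish.

Inequality~\eqref{eq:fixed} also gives a very short proof of a slightly weaker result.
Let $\mu_i=1+i\epsilon'/2$ for $i\ge0$.
On $\mathcal B$, the event in~\eqref{eq:fixed} occurs for the least $\mu=\mu_i\ge f(\hi^T)$ and $\nu=(1-\epsilon'/2)\mu$.
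If $\rho:=Me^{-\theta\epsilon'T/2}\le1/3$, then $\Pr(\mathcal B)\le\sum_i\rho^{\mu_i}\le\rho/(1-e^{-\epsilon'/2})\le3\rho/\epsilon'$.
Hence $T\ge\frac{2\Delta_c}{\epsilon'p}\log\frac{3M}{\epsilon'\delta}$ suffices for both theorems.
This is already enough in Section~4 of~\cite{MY}, where $\delta=\epsilon\le2\epsilon'$.
\end{remark}

\section{Counterexample to the Original Bound}\label{sec:false}
In the following instance, a single item decides which of two levels is the omniscient value.
Each level is missed with probability less than $\delta$, but the two probabilities add up to more than $\delta$.

\begin{theorem}\label{thm:false}
Let $M=30$, $\delta=1/20$, and $p=1/2$.
There are $\epsilon=\epsilon'$ and an instance with $\Delta_c=1$ that satisfies Assumption~\ref{asmp} and the cover hypothesis of Theorem~\ref{thm:adaptive}, such that, for a valid choice of the optimal solutions, the adaptive strategy with $T=\lceil T_0\rceil$ has
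$\Pr\bigl(f(\lo^T)<(1-\epsilon)\tilde\mu\bigr)>\delta$.
\end{theorem}

\subsection{Construction}
Let $r=27$, let $0<h\le1/250$ be a small rational number, and put $\epsilon=\epsilon'=h/(1+3h)$.
Then $T=\lceil(2/\epsilon)\log600\rceil$.
There are two special items $z$ and $a$, and $2r$ groups $B_1,\dots,B_r,C_1,\dots,C_r$ of $T$ items each.
We set $c_z^-=c_z^+=1$, and every other entry of $c$ is uniform on $\{0,1\}$.

For a group $D$, write $v_D=\max_{j\in D}v_j$.
Define $f(v)=\max\{\|v\|_\infty,\ell_0(v),\ell_1(v),\ell_2(v)\}$, where
\begin{align*}
\ell_0(v)&=v_z+hv_a,\\
\ell_1(v)&=(1-(r-1)h)\,v_z+h\textstyle\sum_iv_{C_i},\\
\ell_2(v)&=(1-rh)\,v_z+2hv_a+h\textstyle\sum_iv_{B_i}.
\end{align*}
At the all-one vector, these three functions take the values $1+h$, $1+h$, and $1+2h$.

On $\R_+^m$, the function $f$ is a maximum of finitely many linear forms with rational coefficients in $[0,1]$.
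Let $P$ consist of the $x\ge0$ that are dominated by a convex combination of their coefficient vectors.
Then $f(v)=\max_{x\in P}v^\top x$, and $P$ is a down-closed rational polytope in $[0,1]^m$ containing the unit vectors.
Such a polytope equals $\{\,x\ge0:Ax\le b\,\}$ for a nonnegative integral $A$ and a positive integral $b$~\cite[Section~9.3]{Sch}.
Thus Assumption~\ref{asmp} holds.

\subsection{Size of the Covers}

\begin{Claim}\label{cl:size}
Each $\mu\ge1$ has a cover with at most $30^\mu$ elements.
\end{Claim}
\begin{proof}
Put $\lambda=(1-\epsilon)\mu$ and $k=\lfloor\lambda\rfloor\le\mu$.
The maximal vectors $v\in\Z_+^m$ with $f(v)\le\lambda$ form a cover.
They are constant on groups and have entries at most $k$, so there are at most $(k+1)^{56}$ of them.
This is at most $30^k$ if $k=0$ or $k\ge100$.

Let $1\le k<100$.
Write $v=k\mathbf 1-d$, where $d$ has one entry for each of $z$, $a$, and the groups.
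We count the minimal $d$ for which $f(v)\le\lambda$.
The unit vector at $z$ is admissible, because $k(1+2h)-(1-rh)\le k$.
Hence at most one minimal $d$ has $d_z\ge1$.

Suppose that $d_z=0$.
Put $J=\lfloor(\lambda-k)/h\rfloor$ and $K=\max\{k-J,0\}$, and let $|d_B|=\sum_id_{B_i}$ and $|d_C|=\sum_id_{C_i}$.
The constraints $\ell_0,\ell_1,\ell_2\le\lambda$ become
\[
d_a\ge K,\qquad |d_C|\ge K,\qquad 2d_a+|d_B|\ge2k-J.
\]
A minimal solution has $|d_C|=K$.
It also has $d_a+|d_B|\le k$.
Otherwise $d_B\ne0$, since $d_a\le k$, and lowering an entry of $d_B$ by one would leave $2d_a+|d_B|\ge K+k\ge2k-J$.
So there are at most $r^K$ choices of $d_C$, and at most $(r+2)^{k-K}$ choices of $(d_a-K,d_B)$.
The total is at most $29^k+1\le30^k$.
\end{proof}

\subsection{Failure Probability}
As long as $\hi_a=1$, the optimistic value is $1+2h$.
We let $x$ be the coefficient vector of $\ell_2$, with the weight of each group placed on an item not yet queried.
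Once $c_a=0$ has been disclosed, the optimistic value is $1+h$, and we use $\ell_1$ in the same way.
Groups have $T$ items, so this is always possible.
In each round, each group in use discloses a $1$ independently with probability $h/2$.

Except with probability at most $2r\cdot2^{-T}$, every group contains an item of value $1$.
When it does, the strategy fails in each of the following two cases.
\begin{itemize}
\item $c_a=1$, and some $B_i$ discloses no $1$. Then $f(\lo^T)\le1+h<(1-\epsilon)(1+2h)=(1-\epsilon)\tilde\mu$.
\item $c_a=0$, and some $C_i$ discloses no $1$. Then $f(\lo^T)=1<(1-\epsilon)(1+h)=(1-\epsilon)\tilde\mu$.
\end{itemize}

Let $S$ be the round in which $a$ is first queried.
It is geometric with parameter $2h$ (we extend it beyond $T$ if necessary) and is independent of $c_a$.
Given $c_a=1$, each $B_i$ independently discloses no $1$ with probability $(1-h/2)^T$.
Given $c_a=0$ and $S$, each $C_i$ independently discloses no $1$ with probability $(1-h/2)^{\max\{T-S,0\}}$.

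As $h\to0$, we have $(1-h/2)^T\to q:=1/600$, and $hS/2$ converges in distribution to an exponential variable $\sigma$ with rate $4$.
Put $\psi(u)=1-(1-\min\{u,1\})^r$, which is bounded and continuous.
The lower limit of the failure probability is then at least $\frac12\psi(q)+\frac12\E\,\psi(qe^\sigma)$.
We have $\psi(u)\ge1-e^{-ru}\ge ru-(ru)^2/2$, $\E e^\sigma=4/3$, $\E e^{2\sigma}=2$, and $rq=0.045$.
Hence this lower limit is at least
\[
\frac76\,rq-\frac34\,(rq)^2>0.0509>\delta.
\]
Together with Claim~\ref{cl:size}, this proves Theorem~\ref{thm:false} for all sufficiently small $h$.\qed

\end{document}
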